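\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\bk}{\mathfrak b_\kappa}
\newcommand{\bone}{\mathfrak b_{\aleph_1}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{Lindel\"of subspaces and the Extension of Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2010]{Primary 54D20, 03E05; Secondary 54G10, 54A25}
\keywords{Lindel\"of subspace, $P$-space, box topology, filter
extension property.}

\begin{abstract}
We construct in ZFC an uncountable regular Lindel\"of space with no
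Lindel\"of subspace of size $\aleph_1$, which solves a problem of
Koszmider and Tall. If $2^{\aleph_1}=\aleph_2$, the space can be taken
of size $\aleph_2$, so GCH implies a negative answer to a question
asked in 1976 by Hajnal and Juh\'asz.
\end{abstract}

\maketitle

\section{Introduction}

Andr\'as Hajnal and Istv\'an Juh\'asz proved in 1976 \cite{HJ} that,
under CH, every uncountable compact Hausdorff space has a Lindel\"of
subspace of size $\aleph_1$. They asked whether every Lindel\"of space
of size $\aleph_2$ has such a subspace. It will be convenient to have
a name for the spaces in which this kind of reflection fails.

\begin{defn}
An uncountable Lindel\"of space is \emph{non-reflecting} if none of
its subspaces of size $\aleph_1$ is Lindel\"of.
\end{defn}

A convergent one-to-one sequence of length $\omega_1$, together with
its limit, is a Lindel\"of space of size $\aleph_1$. So in a
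non-reflecting space every set of size $\aleph_1$ has a complete
accumulation point, and yet no such set converges.

The closest earlier work is that of Koszmider and Tall \cite{KT}. By
countably closed forcing they obtained a model of GCH with a regular
non-reflecting space of size $\aleph_2$. Their example is a
\emph{$P$-space}, meaning that its $G_\delta$ sets are open. They also
found a model of CH and $2^{\aleph_1}>\aleph_2$ with no regular
non-reflecting $P$-space of size $\aleph_2$. They left open whether
ZFC alone gives a regular non-reflecting space of any size. A second
problem, stated in Tall's survey \cite[\S 6]{T}, is whether it is
consistent with GCH that every Lindel\"of $P$-space of size $\aleph_2$
has a Lindel\"of subspace of size $\aleph_1$. Reflection theorems
under additional topological hypotheses were proved by Baumgartner and
Tall \cite{BT} and by Scheepers and Tall \cite{ST}. Burton \cite{Bu}
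obtained one in which the subspace may carry a weaker topology.

We solve both problems. In ZFC there is a regular non-reflecting
$P$-space of size $\lambda$ for every $\lambda\ge\bone$, where $\bone$
is the unbounding number at $\aleph_1$ (Theorem \ref{main}(1)). Since
$\bone\le 2^{\aleph_1}$, every model of GCH contains such a space of
size $\aleph_2$ (Theorem \ref{main}(2)). Thus no large cardinal
hypothesis can make a positive answer to the question of Hajnal and
Juh\'asz consistent with GCH.

By the second model of \cite{KT}, the size of a $P$-space example
cannot be lowered to $\aleph_2$ in ZFC. We do not decide whether ZFC
gives an example of size exactly $\aleph_2$ of some other kind.

Our construction is related to a theorem of Buhagiar and D\v{z}amonja
\cite{BD}. They showed, for $\lambda=\lambda^{<\kappa}$, that
$2^\lambda$ is $(<\kappa)$-compact in the $(<\kappa)$-box topology
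exactly when $(<\kappa)$-complete filters with $\lambda$ generators can
be extended so as to measure any $\lambda$ prescribed sets. They also
characterised this property through elementary submodels. When it is
required for all families of $\lambda$ sets, filter extension is a
large cardinal property. We require it for a single family, where it
expresses the compactness of a single subspace of $2^\lambda$
(Observation \ref{local}). For every regular uncountable $\kappa$ we
build a family for which the extension can be carried out in ZFC
(Theorem \ref{extension}), while the corresponding space has no
$(<\kappa)$-compact subspace of size $\kappa$ (Theorem \ref{small}).

\section{Notation and preliminary observations}

We fix a regular uncountable cardinal $\kappa$. The case
$\kappa=\aleph_1$ is the one needed for Lindel\"of spaces. All filters
are proper. A filter is \emph{$(<\kappa)$-complete} if it is closed
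under intersections of fewer than $\kappa$ sets, and a space is
\emph{$(<\kappa)$-compact} if each of its open covers has a subcover
of size less than $\kappa$. The basic open sets of the
\emph{$(<\kappa)$-box topology} on $2^\lambda$ are obtained by fixing
fewer than $\kappa$ coordinates. This topology is Hausdorff and
zero-dimensional, and in it the intersection of fewer than $\kappa$
open sets is open.

Suppose that $\A$ is a family of subsets of a set $X$. For $x\in X$ let
\[
\A(x)=\{B: x\in B\in\A\}\cup\{X\setminus B: x\notin B\in\A\}.
\]
The \emph{$\A$-topology} on $X$ has as a base at $x$ the sets
$\bigcap\B$, where $\B\subseteq\A(x)$ and $|\B|<\kappa$. If $\A$
separates the points of $X$ and is indexed by a set of size $\lambda$,
then the characteristic functions of its members embed this space in
$2^\lambda$ with the $(<\kappa)$-box topology.

As in \cite{BD}, a filter on $X$ \emph{measures} $\A$ if it contains
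$B$ or $X\setminus B$ for each $B\in\A$. We shall ask for filters which
measure $\A$ in the way that some point does.

\begin{defn}
The family $\A$ has the \emph{point extension property} if every
$(<\kappa)$-complete filter on $X$ extends to a $(<\kappa)$-complete
filter which includes $\A(x)$ for some $x\in X$.
\end{defn}

The following is the form which the equivalence from \cite{BD} takes
for one family.

\begin{obs}\label{local}
$X$ is $(<\kappa)$-compact in the $\A$-topology if and only if $\A$
has the point extension property.

Indeed, as $\kappa$ is regular, a $(<\kappa)$-complete filter $\F$ has
a $(<\kappa)$-complete extension including $\A(x)$ if and only if each
member of $\F$ meets each basic neighbourhood of $x$, that is,
$x\in\bigcap_{F\in\F}\overline F$. In a $(<\kappa)$-compact space this
intersection is nonempty. Conversely, if an open cover has no subcover
of size less than $\kappa$, then the complements of its members
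generate a $(<\kappa)$-complete filter for which the intersection is
empty.
\end{obs}

For $f,g:\kappa\to\kappa$ we write $f\le^* g$ if $f(\xi)\le g(\xi)$
for all large enough $\xi<\kappa$. For $C,D\subseteq\kappa$ we write
$C\subseteq^* D$ if $C\setminus D$ is bounded in $\kappa$. The least
size of a $\le^*$-unbounded subset of ${}^\kappa\kappa$ is denoted by
$\bk$. It is a regular cardinal and $\kappa^+\le\bk\le 2^\kappa$, see
\cite{CS}.

The next lemma contains all that we need about $\bk$. Its ingredients
are known. Rounding an ordinal down to a club, and noting that it can
drop only finitely often as the club shrinks, is familiar from
Shelah's club guessing \cite{Sh}. Related uses of well-foundedness
occur in the work of Balcar and Simon on the non-distributivity of
$\mathcal P(\kappa)/[\kappa]^{<\kappa}$ \cite{BS} and in that of
Raghavan and Shelah on splitting families \cite{RS}.

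\begin{lemma}\label{tower}
Let $\lambda\ge\bk$. There are functions $m_\alpha:\kappa\to\kappa$,
for $\alpha\le\lambda$, such that:
\begin{enumerate}[{\rm (1)}]
\item if $\alpha<\beta\le\lambda$, then $m_\beta\le^* m_\alpha$;
\item if $\alpha<\bk$ and $H\subseteq\kappa$ is unbounded, then there
is $\beta$ with $\alpha<\beta<\bk$ such that
$m_\beta(\xi)<m_\alpha(\xi)$ for unboundedly many $\xi\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For unbounded $H\subseteq\kappa$ let
$n_H(\xi)=\min(H\setminus(\xi+1))$. If $C$ is a club and
$n_C\le^* g$, then every large enough limit ordinal below $\kappa$
which is closed under $g$ belongs to $C$. Hence, given fewer than
$\bk$ clubs, there is a club which is $\subseteq^*$ each of them.

Let $\{f_\alpha:\alpha<\bk\}$ be $\le^*$-unbounded. By recursion
choose a $\subseteq^*$-decreasing sequence of clubs
$\langle D_\alpha:\alpha<\bk\rangle$ such that $0\in D_\alpha$ and
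every element of $D_\alpha$ is closed under $f_\alpha$. If $H$ is
unbounded and $H\subseteq^* D_\alpha$, then $f_\alpha\le^* n_H$. So no
unbounded set is $\subseteq^*$ every $D_\alpha$. Put
\[
m_\alpha(\xi)=\max\bigl(D_\alpha\cap(\xi+1)\bigr)
\quad\text{for }\alpha<\bk,
\]
and let $m_\alpha$ be constantly $0$ for $\bk\le\alpha\le\lambda$.

In (1) we may assume that $\beta<\bk$. For all large $\xi$ we have
$m_\beta(\xi)\in D_\alpha$, and therefore
$m_\beta(\xi)\le m_\alpha(\xi)$.

For (2), the image $m_\alpha[H]$ is unbounded, so there is $\beta<\bk$
such that $m_\alpha[H]\setminus D_\beta$ is unbounded. As
$m_\alpha[H]\subseteq D_\alpha$, we must have $\beta>\alpha$. For
unboundedly many $\xi\in H$ we have $m_\alpha(\xi)\notin D_\beta$,
whence $m_\beta(\xi)\ne m_\alpha(\xi)$. Now apply (1).
\end{proof}

\section{A family with the Point Extension Property}\label{S:family}

From now on $\lambda\ge\bk$ is a cardinal and
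$\langle m_\alpha:\alpha\le\lambda\rangle$ is as in Lemma
\ref{tower}. Let
\[
S=\{\delta\le\lambda:\cf(\delta)=\kappa\}.
\]
For each $\delta\in S$ fix a strictly increasing cofinal map
$c_\delta:\kappa\to\delta$ with $c_\delta(0)=0$, and for
$0<\gamma<\delta$ let
\[
i_\delta(\gamma)=\min\{\eta<\kappa:\gamma\le c_\delta(\eta)\}.
\]
For $\delta\in S$ and $\xi,\eta<\kappa$ put
$\ell_{\delta,\xi}(\eta)=\max\{m_{c_\delta(\eta)}(\xi),m_\delta(\xi)\}$,
and let
\[
L_\delta(\xi)=\{\eta: 0<\eta<\xi\text{ and }
\ell_{\delta,\xi}(\eta)<\ell_{\delta,\xi}(\eta')
\text{ for all }\eta'<\eta\}.
\]
Since $\ell_{\delta,\xi}$ is strictly decreasing on $L_\delta(\xi)$,
this is a finite subset of $\xi$.

\begin{defn}\label{points}
A \emph{node} is a nonempty finite sequence
$t=\langle t(0),\dots,t(n)\rangle$ of ordinals from the interval
$(0,\lambda]$ such that $t(k)\in S$ for all $k<n$. Let $X$ be the set
of all finite sets of nodes which are closed under taking nonempty
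initial segments. In particular $\emptyset\in X$.
\end{defn}

Clearly $|X|=\lambda$ and $X$ is closed under finite unions. The
letter $t$ will always denote a node. For a set $w$ of nodes we write
$\delta\cat w=\{\langle\delta\rangle\cat t:t\in w\}$. If $\delta\in S$,
this is again a set of nodes.

\begin{defn}\label{codes}
A \emph{code} is a quadruple $\sigma=(u,\alpha,\beta,\zeta)$, where
$u$ is a finite sequence of elements of $S$, $\alpha<\beta\le\lambda$
and $\zeta<\kappa$. It is \emph{basic} if $u$ is empty. For
$\delta\in S$ we let
$\delta*\sigma=(\langle\delta\rangle\cat u,\alpha,\beta,\zeta)$.

By recursion on the length of $u$ we attach to each code $\sigma$ a
set of nodes $W_\sigma$ and a set $A_\sigma\subseteq\kappa$. For a
basic code $\sigma=(\emptyset,\alpha,\beta,\zeta)$ let
\begin{align*}
W_\sigma&=\{t:\alpha<t(0)\le\beta\},\\
A_\sigma&=\{\xi<\kappa:\xi\ge\zeta\text{ and }
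           m_\beta(\xi)<m_\alpha(\xi)\}.
\end{align*}
For $\delta\in S$ and any code $\tau$ let
\begin{align*}
W_{\delta*\tau}&=(\delta\cat W_\tau)\cup
   \{t:t(0)<\delta\text{ and }i_\delta(t(0))\in A_\tau\},\\
A_{\delta*\tau}&=\{\xi<\kappa:L_\delta(\xi)\cap A_\tau\ne\emptyset\}.
\end{align*}
Finally, let $B_\sigma=\{x\in X:x\cap W_\sigma\ne\emptyset\}$ and
$\A=\{B_\sigma:\sigma\text{ is a code}\}$.
\end{defn}

Here is the idea. The basic codes only ask in which intervals the
first entries of the nodes lie, and as far as they can tell, a
$\kappa$-sequence increasing to $\delta\in S$ converges. To prevent
this we place a copy of $X$ above $\delta$, much as in Fedorchuk's
method of resolutions, and scatter the sequence over that copy. For
this purpose each index $\xi<\kappa$ has to imitate a point of $X$,
and $A_\sigma$ consists of those $\xi$ which imitate a point of
$B_\sigma$.

The rest of the section proves the following.

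\begin{thm}\label{extension}
The family $\A$ separates the points of $X$ and has the point
extension property. Hence $X$, with the $\A$-topology, is homeomorphic
to a $(<\kappa)$-compact subspace of $2^\lambda$ in the
$(<\kappa)$-box topology.
\end{thm}

We need three lemmas. The first one describes the role of the last
coordinate of a code.

\begin{lemma}\label{limit}
Fix $u$, $\alpha$ and $\beta$, and let
$\sigma(\zeta)=(u,\alpha,\beta,\zeta)$. The sets $W_{\sigma(\zeta)}$
decrease as $\zeta$ increases, and
\[
\bigcap_{\zeta<\kappa}W_{\sigma(\zeta)}=
\{t: u\cat\langle\gamma\rangle\subseteq t
\text{ for some }\gamma\in(\alpha,\beta]\}.
\]
\end{lemma}

\begin{proof}
We use induction on the length of $u$, proving at the same time that
the sets $A_{\sigma(\zeta)}$ decrease and that
$A_{\sigma(\zeta)}\cap\zeta=\emptyset$. For empty $u$ all this is
immediate. Suppose that $\sigma(\zeta)=\delta*\tau(\zeta)$. The
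operations in Definition \ref{codes} preserve inclusion, so both
sequences decrease. As $L_\delta(\xi)\subseteq\xi$, each element of
$A_{\sigma(\zeta)}$ lies above an element of $A_{\tau(\zeta)}$, and so
above $\zeta$. A node $t$ with $t(0)<\delta$ is outside
$W_{\sigma(\zeta)}$ once $\zeta>i_\delta(t(0))$. Therefore
$\bigcap_\zeta W_{\sigma(\zeta)}=\delta\cat\bigcap_\zeta
W_{\tau(\zeta)}$, which gives the formula.
\end{proof}

Fix a large regular cardinal $\chi$. Call $N\prec H(\chi)$
\emph{suitable} if $|N|<\kappa$, $N\cap\kappa$ is an ordinal, and $N$
contains $\kappa$, $\lambda$, $\langle m_\alpha:\alpha\le\lambda\rangle$
and $\langle c_\delta:\delta\in S\rangle$. Every element of $H(\chi)$
belongs to a suitable model. One takes the union of an increasing
sequence of models $N_k$ $(k<\omega)$ of size less than $\kappa$ with
$\sup(N_k\cap\kappa)\subseteq N_{k+1}$. If $N$ is suitable, $a\in N$
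and $|a|<\kappa$, then $a\subseteq N$.

In the next two lemmas $N$ is a fixed suitable model,
$\nu=N\cap\kappa$ and $I=N\cap(\lambda+1)$. By elementarity, for
$\delta\in S\cap N$ we have
\begin{equation}\label{ladder}
c_\delta(\eta)\in I\text{ for all }\eta<\nu,\qquad
i_\delta(\gamma)<\nu\text{ for all }\gamma\in I\cap(0,\delta).
\end{equation}
Note also that if $\delta*\tau\in N$, then $\delta,\tau\in N$.

\begin{lemma}\label{ordinals}
For every $\xi\in[\nu,\kappa)$ there is $x_\xi\in X\cap N$ such that
for all codes $\sigma\in N$,
\[
\xi\in A_\sigma\quad\Longleftrightarrow\quad
x_\xi\cap W_\sigma\ne\emptyset.
\]
\end{lemma}

\begin{proof}
We argue by induction on $\xi$. If $\alpha<\beta$ are in $I$, then by
Lemma \ref{tower}(1) and elementarity the inequality
$m_\beta\le m_\alpha$ holds from some ordinal below $\nu$ onwards.
Hence the map $\alpha\mapsto m_\alpha(\xi)$ is non-increasing on $I$.
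Let
\[
G=\{\gamma\in I\setminus\{0\}: m_\gamma(\xi)<m_\alpha(\xi)
\text{ for all }\alpha\in I\cap\gamma\}.
\]
The map is strictly decreasing on $G$, so $G$ is finite. For
$\alpha<\beta$ in $I$ we have
\begin{equation}\label{drops}
m_\beta(\xi)<m_\alpha(\xi)\quad\Longleftrightarrow\quad
G\cap(\alpha,\beta]\ne\emptyset.
\end{equation}
Indeed, if $\gamma\in G\cap(\alpha,\beta]$, then
$m_\beta(\xi)\le m_\gamma(\xi)<m_\alpha(\xi)$. If
$m_\beta(\xi)<m_\alpha(\xi)$, then the least $\gamma\in I$ with
$m_\gamma(\xi)\le m_\beta(\xi)$ lies in $G\cap(\alpha,\beta]$.

We claim that for every $\delta\in S\cap N$,
\begin{gather}
L_\delta(\xi)\cap\nu=\{i_\delta(\gamma):\gamma\in G\cap\delta\},
\label{low}\\
\text{if }\delta\notin G\text{, then }L_\delta(\xi)\subseteq\nu.
\label{high}
\end{gather}
By \eqref{ladder} and monotonicity on $I$, we have
$\ell_{\delta,\xi}(\eta)=m_{c_\delta(\eta)}(\xi)$ for all $\eta<\nu$.
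Both sides of \eqref{low} are subsets of $(0,\nu)$, so let
$0<\eta<\nu$. Then $\eta<\xi$, and by \eqref{drops} we have
$\eta\in L_\delta(\xi)$ if and only if $G$ meets
$(c_\delta(\eta'),c_\delta(\eta)]$ for every $\eta'<\eta$. These
intervals are nested and $G$ is finite, so this happens if and only if
a single $\gamma\in G$ lies in all of them. The latter says that
$\gamma<\delta$ and $i_\delta(\gamma)=\eta$. This proves \eqref{low}.

If $\delta\notin G$, then by \eqref{ladder} there is $\eta'<\nu$ with
$G\cap(c_\delta(\eta'),\delta]=\emptyset$. By \eqref{drops} we get
$\ell_{\delta,\xi}(\eta')=m_\delta(\xi)$. By its definition,
$\ell_{\delta,\xi}$ takes no value below $m_\delta(\xi)$. So
$L_\delta(\xi)$ has no element above $\eta'$, which proves
\eqref{high}.

Each $\eta\in L_\delta(\xi)\setminus\nu$ satisfies $\nu\le\eta<\xi$,
so $x_\eta$ is already defined. Put
\[
x_\xi=\{\langle\gamma\rangle:\gamma\in G\}\cup
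\bigcup\{\delta\cat x_\eta:\delta\in G\cap S,\
\eta\in L_\delta(\xi)\setminus\nu\}.
\]
This is an element of $X$. It is a finite subset of $N$, so it belongs
to $N$. The set of first entries of its nodes is exactly $G$.

Let $\sigma\in N$ be a code. If $\sigma=(\emptyset,\alpha,\beta,\zeta)$,
then $\zeta<\nu\le\xi$, and the required equivalence is \eqref{drops}.
Suppose that $\sigma=\delta*\tau$. Then $\xi\in A_\sigma$ if and only
if $A_\tau$ meets $L_\delta(\xi)\cap\nu$ or
$L_\delta(\xi)\setminus\nu$. By \eqref{low}, the first alternative
holds if and only if some $t\in x_\xi$ has $t(0)<\delta$ and
$i_\delta(t(0))\in A_\tau$. By \eqref{high} and the induction
hypothesis, the second holds if and only if $\delta\in G$ and $x_\eta$
meets $W_\tau$ for some $\eta\in L_\delta(\xi)\setminus\nu$, that is,
if and only if $x_\xi$ meets $\delta\cat W_\tau$. So one of the
alternatives holds exactly when $x_\xi$ meets $W_\sigma$.
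\end{proof}

\begin{lemma}\label{projection}
For every $x\in X$ there is $y\in X\cap N$ which belongs to the same
members of $\A\cap N$ as $x$.
\end{lemma}

\begin{proof}
Every member of $\A\cap N$ is $B_\sigma$ for some code $\sigma\in N$.
It is therefore enough to find, for each node $t$, some
$y_t\in X\cap N$ such that
\begin{equation}\label{node}
t\in W_\sigma\quad\Longleftrightarrow\quad
y_t\cap W_\sigma\ne\emptyset
\end{equation}
for all codes $\sigma\in N$. Then $y=\bigcup_{t\in x}y_t$ is as
required.

We use induction on the length of $t$. Let $\gamma=t(0)$ and
$\gamma^*=\min(I\setminus\gamma)$, which exists since $\lambda\in I$.
For all $\alpha\in I$ we have
\begin{equation}\label{round}
\gamma\le\alpha\quad\Longleftrightarrow\quad\gamma^*\le\alpha.
\end{equation}
Define $z\in X\cap N$ as follows.
\begin{enumerate}[(a)]
\item If $\gamma^*=\gamma$ and $t=\langle\gamma\rangle\cat t'$ for a
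node $t'$, let $z=y_{t'}$.
\item If $\gamma^*>\gamma$ and $\gamma^*\in S$, let
$\xi=i_{\gamma^*}(\gamma)$. The ordinal $c_{\gamma^*}(\xi)$ lies in
$[\gamma,\gamma^*)$ and so is not in $I$. Hence $\xi\ge\nu$ by
\eqref{ladder}. Let $z=x_\xi$, as given by Lemma \ref{ordinals}.
\item In all other cases let $z=\emptyset$.
\end{enumerate}
Put $y_t=\{\langle\gamma^*\rangle\}\cup(\gamma^*\cat z)$. In cases (a)
and (b) we have $\gamma^*\in S$, so $y_t\in X\cap N$ in all cases. The
set $y_t$ is nonempty and all its nodes begin with $\gamma^*$.

For a basic code $\sigma\in N$, \eqref{node} follows from
\eqref{round}. Let $\sigma=\delta*\tau\in N$.

If $\delta<\gamma^*$, then $\delta<\gamma$ by \eqref{round}, and both
sides of \eqref{node} are false.

If $\delta>\gamma^*$, then $i_\delta(\gamma^*)<\nu$ by \eqref{ladder}.
Applying \eqref{round} to the ordinals $c_\delta(\eta)$ for
$\eta<\nu$, we see that $i_\delta(\gamma)=i_\delta(\gamma^*)$. Both
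sides of \eqref{node} say that this ordinal is in $A_\tau$.

If $\delta=\gamma^*$, then the right side of \eqref{node} says that
$z$ meets $W_\tau$. In case (a) the left side says that
$t'\in W_\tau$, and the induction hypothesis applies. In case (b) it
says that $\xi\in A_\tau$, and Lemma \ref{ordinals} applies. In case
(c), since $\gamma^*\in S$, we must have $t=\langle\delta\rangle$, and
both sides are false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
Let $x,y\in X$ be distinct, say
$s=u\cat\langle\beta\rangle\in x\setminus y$. Choose $\alpha<\beta$
such that no node of $y$ has an entry in $(\alpha,\beta)$. As $y$ is
closed under nonempty initial segments and $s\notin y$, no node of $y$
extends $u\cat\langle\gamma\rangle$ for any $\gamma\in(\alpha,\beta]$.
Since $y$ is finite, Lemma \ref{limit} gives $\zeta$ such that for
$\sigma=(u,\alpha,\beta,\zeta)$ we have $y\cap W_\sigma=\emptyset$,
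while $s\in W_\sigma$. So $x\in B_\sigma$ and $y\notin B_\sigma$.

Now let $\F$ be a $(<\kappa)$-complete filter on $X$, and take a
suitable $N$ with $\F\in N$. As $|N|<\kappa$, there is a point
$x\in\bigcap(\F\cap N)$. Let $y\in X\cap N$ be given by Lemma
\ref{projection}. We claim that $\F\cup\A(y)$ generates a
$(<\kappa)$-complete filter. If not, there are $F\in\F$ and
$\B\subseteq\A(y)$ with $|\B|<\kappa$ and $F\cap\bigcap\B=\emptyset$.
Since $\F$, $\A$ and $y$ are in $N$, we can choose $F$ and $\B$ in
$N$. Then $\B\subseteq N$, so $x\in\bigcap\B$ by the choice of $y$.
But also $x\in F$, a contradiction.

The last assertion follows from Observation \ref{local}, as there are
$\lambda$ codes.
\end{proof}

\section{Subspaces of small cardinality}

We keep the notation of Section \ref{S:family} and give $X$ the
$\A$-topology. So far only the first part of Lemma \ref{tower} has
been used. The second part yields the failure of reflection.

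\begin{thm}\label{small}
If $Y\subseteq X$ and $\kappa\le|Y|<\bk$, then $Y$ is not
$(<\kappa)$-compact.
\end{thm}

The required open cover comes from the following lemma.

\begin{lemma}\label{catch}
Let $E$ be a set of at least $\kappa$ nodes and let $\alpha<\bk$. Then
there are a finite sequence $u$ of elements of $S$ and
$\beta\in(\alpha,\bk)$ such that $E$ meets
$W_{(u,\alpha,\beta,\zeta)}$ for every $\zeta<\kappa$.
\end{lemma}

\begin{proof}
As $\kappa$ is regular and uncountable, we may assume that
$|E|=\kappa$ and that all nodes in $E$ have the same length $n$. We
use induction on $n$.

Suppose first that $\kappa$ many nodes in $E$ have the same first
entry $\delta$. Then $n>1$ and $\delta\in S$. The induction hypothesis
for $\{t:\langle\delta\rangle\cat t\in E\}$ gives some $u'$ and
$\beta$. Since $\delta\cat W_\tau\subseteq W_{\delta*\tau}$ for every
code $\tau$, we can take $u=\langle\delta\rangle\cat u'$ and the same
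$\beta$.

Otherwise the set $\{t(0):t\in E\}$ has size $\kappa$. Let $\delta$ be
the supremum of its first $\kappa$ elements. Then $\delta\in S$, and
\[
H=\{i_\delta(t(0)):t\in E\text{ and }t(0)<\delta\}
\]
is unbounded in $\kappa$. By Lemma \ref{tower}(2) there is
$\beta\in(\alpha,\bk)$ such that $H$ meets
$A_{(\emptyset,\alpha,\beta,\zeta)}$ for every $\zeta<\kappa$. So $E$
meets $W_{(\langle\delta\rangle,\alpha,\beta,\zeta)}$ for every
$\zeta<\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
The elements of $Y$ are finite sets, so $E=\bigcup Y$ has size $|Y|$.
As $\bk$ is regular, there is $\alpha<\bk$ such that no node in $E$
has an entry in $(\alpha,\bk)$. Take $u$ and $\beta$ from Lemma
\ref{catch}, and let
\[
U_\zeta=X\setminus B_{(u,\alpha,\beta,\zeta)}\qquad(\zeta<\kappa).
\]
These sets are open, and by Lemma \ref{limit} they increase with
$\zeta$. The same lemma and the choice of $\alpha$ show that each node
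in $E$ is outside $W_{(u,\alpha,\beta,\zeta)}$ for all large $\zeta$.
Each $y\in Y$ is a finite subset of $E$, so the sets $U_\zeta$ cover
$Y$. By the choice of $u$ and $\beta$, no single $U_\zeta$ includes
$Y$. Since $\kappa$ is regular, fewer than $\kappa$ of them cannot
cover $Y$.
\end{proof}

\begin{rem}
It follows that every $Y\subseteq X$ of size $\kappa$ is split by some
member of $\A$ into two parts of size $\kappa$. Otherwise the
$(<\kappa)$-complete filter $\{F\subseteq X:|Y\setminus F|<\kappa\}$
would already measure $\A$. By Theorem \ref{extension} it would
include some $\A(x)$, and then $Y\cup\{x\}$ would be
$(<\kappa)$-compact. Taking $\lambda=\bk$, we recover the inequality
$\mathfrak s_\kappa\le\bk$ of Raghavan and Shelah \cite{RS} for the
splitting number at $\kappa$.
\end{rem}

\section{Existence of non-reflecting Lindel\"of spaces}

We now return to the problems from the Introduction.

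\begin{thm}\label{main}
\begin{enumerate}[{\rm (1)}]
\item For every cardinal $\lambda\ge\bone$, in particular for
$\lambda=2^{\aleph_1}$, there is a zero-dimensional Hausdorff
Lindel\"of $P$-space of size $\lambda$ in which every Lindel\"of
subspace is either countable or of size at least $\bone$. This space
is regular and non-reflecting.
\item If $\bone=\aleph_2$, in particular if $2^{\aleph_1}=\aleph_2$,
then there is a regular Lindel\"of $P$-space of size $\aleph_2$ with
no Lindel\"of subspace of size $\aleph_1$.
\end{enumerate}
\end{thm}

The hypothesis of (2) follows from GCH and from PFA. It is also
preserved by ccc forcing, since in a ccc extension every function from
$\omega_1$ to $\omega_1$ is dominated by one from the ground model.

Recall that a space is \emph{Rothberger} if from any sequence
$\langle\mathcal U_n:n<\omega\rangle$ of its open covers one can choose
sets $U_n\in\mathcal U_n$ which together form a cover. Scheepers and
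Tall \cite{ST} proved that, relative to a supercompact cardinal, it is
consistent with GCH that every Rothberger space of size $\aleph_2$ and
character at most $\aleph_1$ has a Rothberger subspace of size
$\aleph_1$. Their bound on the character cannot be raised.

\begin{cor}\label{Rothberger}
GCH implies that there is a regular Rothberger space of size
$\aleph_2$ and weight at most $\aleph_2$ which has no Rothberger
subspace of size $\aleph_1$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be the space of Section \ref{S:family} for $\kappa=\aleph_1$
and the given $\lambda$. It has size $\lambda$. By Theorem
\ref{extension} it is Lindel\"of and embeds in $2^\lambda$ with the
$(<\aleph_1)$-box topology, so it is a zero-dimensional Hausdorff
$P$-space. By Theorem \ref{small} it has no Lindel\"of subspace $Y$
with $\aleph_1\le|Y|<\bone$. As $\aleph_2\le\bone\le 2^{\aleph_1}$,
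this proves (1). Part (2) is the case $\lambda=\bone=\aleph_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Rothberger}]
The space $X$ used for Theorem \ref{main}(2) has weight at most
$\aleph_2^{\aleph_0}=\aleph_2$. Rothberger spaces are Lindel\"of, so it
remains to recall the well-known argument that a Lindel\"of $P$-space
is Rothberger. Given open covers $\mathcal U_n$, choose
$U_n^x\in\mathcal U_n$ containing $x$, for each $x\in X$. The sets
$\bigcap_n U_n^x$ are open, so those corresponding to some points
$x_n$ $(n<\omega)$ cover $X$. Then the sets $U_n^{x_n}$ cover $X$.
\end{proof}

By Theorem \ref{main}(2), any model in which all regular Lindel\"of
spaces of size $\aleph_2$ have Lindel\"of subspaces of size $\aleph_1$
must satisfy $\bone>\aleph_2$. We do not know whether there is such a
model.

\begin{prob}
Is it consistent that there is no regular non-reflecting space of size
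$\aleph_2$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BS} B. Balcar and P. Simon, \emph{Disjoint refinement}, in:
Handbook of Boolean Algebras, Vol. 2, North-Holland, 1989.

\bibitem{BT} J. E. Baumgartner and F. D. Tall, \emph{Reflecting
Lindel\"ofness}, Topology and its Applications {\bf 122} (2002),
35--49.

\bibitem{BD} D. Buhagiar and M. D\v{z}amonja, \emph{Square compactness
and the filter extension property}, Fundamenta Mathematicae {\bf 252}
(2021), 325--342.

\bibitem{Bu} P. Burton, \emph{A quotient-like construction involving
elementary submodels}, arXiv:1504.01415.

\bibitem{CS} J. Cummings and S. Shelah, \emph{Cardinal invariants
above the continuum}, Annals of Pure and Applied Logic {\bf 75}
(1995), 251--268.

\bibitem{HJ} A. Hajnal and I. Juh\'asz, \emph{Remarks on the
cardinality of compact spaces and their Lindel\"of subspaces},
Proceedings of the American Mathematical Society {\bf 59} (1976),
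146--148.

\bibitem{KT} P. Koszmider and F. D. Tall, \emph{A Lindel\"of space
with no Lindel\"of subspace of size $\aleph_1$}, Proceedings of the
American Mathematical Society {\bf 130} (2002), 2777--2787.

\bibitem{RS} D. Raghavan and S. Shelah, \emph{Two inequalities between
cardinal invariants}, Fundamenta Mathematicae {\bf 237} (2017),
187--200.

\bibitem{ST} M. Scheepers and F. D. Tall, \emph{Lindel\"of
indestructibility, topological games and selection principles},
Fundamenta Mathematicae {\bf 210} (2010), 1--46.

\bibitem{Sh} S. Shelah, \emph{Cardinal Arithmetic}, Oxford Logic
Guides 29, Oxford University Press, 1994.

\bibitem{T} F. D. Tall, \emph{Set-theoretic problems concerning
Lindel\"of spaces}, arXiv:1104.2796.

\end{thebibliography}

\end{document}
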